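\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\fL}{\mathfrak L}\newcommand{\sY}{\mathsf Y}\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\title{Optimal growth of Sobolev norms for abstract linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

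\begin{document}
\maketitle

\begin{abstract}
We determine the optimal growth of Sobolev norms for $i\dot\psi=H_0\psi+V(t)\psi$ in the framework of Bambusi, Gr\'ebert, Maspero and Robert, where $H_0$ has order $\mu>1$ and $V(t)$ has order $\rho<\mu$. If $V$ is $C^\alpha$ in time, the optimal bound for the norm of index $r$ is $t^{r/\beta}$, where $\beta=1-\rho+\alpha(\mu-1)$ is assumed positive. If $V$ is Gevrey of index $\sigma\ge1$ in time and $\rho<\mu-1$, it is $(\log t)^{r\sigma/(\mu-1)}$. For $\rho\ge\mu-1$ logarithmic bounds fail: perturbations analytic in time can exceed any given subpolynomial rate. For $\rho=\mu$ arbitrarily small perturbations can cause exponential growth.
\end{abstract}

\section{Introduction}

We ask how fast Sobolev norms can grow along the solutions of
\begin{equation}\label{LS}
i\partial_t\psi=H(t)\psi,\qquad H(t)=H_0+V(t),
\end{equation}
when $H_0$ has increasing spectral gaps. The setting is that of Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR}. There $H_0=f(K)$ has order $\mu>1$, the spectrum of $K$ lies in a translate of $\N$, and $V(t)$ has order $\rho$ in an algebra modelled on pseudodifferential operators. The main theorem of \cite{BGMR} gives $\|\psi(t)\|_r=O(t^\epsilon)$ for all $\epsilon>0$, if $\rho<\mu$ and $V$ is $C^\infty$ in time. Its authors expected their technique to give logarithmic bounds as well, when $V$ is analytic in time.

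We find the optimal rate in terms of $\rho$ and of the time regularity of $V$.
\begin{itemize}
\item[(i)] For $V$ of class $C^\alpha$ and any $\rho<\mu$, the rate is $t^{r/\beta}$ if $\beta=1-\rho+\alpha(\mu-1)>0$. It is exponential if $\beta=0$. If $\beta<0$, smooth solutions can lose all regularity in finite time.
\item[(ii)] For $V$ of Gevrey index $\sigma\geq1$ and $\rho<\mu-1$, the rate is $(\log t)^{r\sigma/(\mu-1)}$. Denjoy--Carleman classes are treated in the same way.
\item[(iii)] For $\mu-1\le\rho<\mu$, the bound $O(t^\epsilon)$ cannot be improved, even for $V$ analytic in time. So the expected logarithmic bound is false in this range.
\item[(iv)] For $\rho=\mu$ the theorem of \cite{BGMR} fails, even for small time periodic $V$.
\end{itemize}

The upper bound in (i) combines a formal version of the normal form of \cite{BGMR} with a mollification in time at a scale depending on the frequency. The latter idea is due to Colombini, De Giorgi and Spagnolo \cite{CDS}. For (ii) we treat one gap at a time and solve a Riccati equation by contraction. This is a form of the exponential adiabatic estimates of \cite{Nen93}. The lower bounds use resonant two-level pulses, Gaussian packets as in \cite{Hag}, and an exact control argument in the spirit of \cite{BeL}. The example in (iii) is related to the ring threaded by a variable magnetic flux, reviewed in \cite{Joye}.

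\medskip
For bounded perturbations and increasing gaps, Nenciu \cite{Nen97} and Barbaroux and Joye \cite{BJ} bounded the energy by a power of $t$ that decreases with the number of time derivatives. The closest result to (ii) is that of Maspero and Robert \cite{MR}. Under a more general gap condition, and for $V$ analytic in time of order $0\le\rho<\mu-1$, they obtain $(\log t)^{r/(\mu-1-\rho)}$ in our notation. They note that this is optimal for $\mu=2$, $\rho=0$, by an example of Bourgain \cite{Bo1}. We remove $\rho$ from their exponent and show that their restriction on $\rho$ is necessary.

On tori, $t^\epsilon$ bounds are proved in \cite{Bo2,Del,BLM}. Better bounds for analytic, Gevrey or Denjoy--Carleman potentials, with regularity in both space and time, are in \cite{Wang,FZ,WX}. The $t^\epsilon$ bound was extended to quantum integrable systems in \cite{BL}, and to some perturbations of maximal order on the circle in \cite{Mon}. To our knowledge the optimal exponent in (i), the case $\rho>0$ of (ii), and the counterexamples (iii) and (iv) are new.

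\section{Main results}

\subsection{The abstract framework}

Let $K\ge c>0$ be selfadjoint on a Hilbert space $\cH$, and let $\cH^r$ be the associated scale, with $\|\psi\|_r=\|K^r\psi\|$. Let $\cO_m$ be the Fr\'echet space $\bigcap_s\cL(\cH^s,\cH^{s-m})$. We make the assumptions of \cite{BGMR} throughout.

\medskip\noindent{\bf Assumption I.} The $\cA_m\subset\cO_m$, $m\in\R$, are Fr\'echet spaces increasing with $m$, and all these inclusions are continuous. The space $\cA_m$ contains $K^m$ and is stable under adjoints. Product and commutator are continuous from $\cA_m\times\cA_n$ to $\cA_{m+n}$ and $\cA_{m+n-1}$ respectively. Moreover $\bigcap_N(\cA_m+\cO_{-N})=\cA_m$.

\smallskip\noindent{\bf Assumption II.} If $A\in\cA_m$, then $\tau\mapsto e^{i\tau K}Ae^{-i\tau K}$ is continuous and bounded in $\cA_m$.

\smallskip\noindent{\bf Assumption A.} The spectrum of $K$ is discrete and lies in $\N+\lambda$, with $\lambda>0$.

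\smallskip\noindent{\bf Assumption B.} $H_0=f(K)$, where $f$ is a real classical symbol, $f(x)\sim\sum_{j\ge0}c_jx^{\mu-j}$, with $c_0>0$ and $\mu>1$.

\medskip
We write
\[
\gamma:=\mu-1,\qquad \la A\ra:=\frac1{2\pi}\int_0^{2\pi}e^{i\tau K}Ae^{-i\tau K}\,d\tau .
\]
The gap of $H_0$ at $K=n$ is of size $n^\gamma$, and $\la A\ra$ commutes with $K$. The perturbation $V(t)$ is always symmetric, and $\wp$ denotes a continuous seminorm. Results of \cite{BGMR} are numbered as in the arXiv version.

\begin{theorem}[{\cite[Theorem 2.5]{BGMR}}]\label{old}
If $V\in C_b^\infty(\R,\cA_\rho)$ with $\rho<\mu$, then \eqref{LS} has a unitary propagator $\cU(t,s)$, bounded on every $\cH^r$, and $\|\cU(t,s)\|_{\cL(\cH^r)}\le C_{r,\epsilon}\la t-s\ra^\epsilon$ for all $r,\epsilon>0$.
\end{theorem}

\subsection{Upper bounds}

Write $\alpha>0$ as $k+\theta$ with $k\in\N$ and $0<\theta\le1$. By $C_b^\alpha$ we mean the functions with $k$ bounded derivatives, the last one being uniformly $\theta$-H\"older in each seminorm. Set
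\[
\beta:=1-\rho+\alpha\gamma .
\]

\begin{theorem}\label{finite}
Let $\rho<\mu$, $V\in C_b^\alpha(\R,\cA_\rho)$ and $\beta\ge0$. Then \eqref{LS} has a unitary propagator, bounded on every $\cH^r$. If $\beta>0$, then for all $r>0$ and $t,s\in\R$
\begin{equation}\label{poly}
\|\cU(t,s)\psi\|_r\le C_r\big(\|\psi\|_r+\la t-s\ra^{r/\beta}\|\psi\|_0\big).
\end{equation}
If $\beta=0$, then $\|\cU(t,s)\|_{\cL(\cH^r)}\le C_re^{C_r|t-s|}$.
\end{theorem}

Next let $M=(M_k)_{k\geq0}$ be a positive sequence with $M_0=1$, $M_k/k!$ log-convex, and $M_{k+1}\le C^{k+1}M_k$. We write $F\in C_b^M$ if for each $\wp$ there is $C$ with $\sup_t\wp(\partial_t^kF)\le C^{k+1}M_k$ for all $k$. Define $w$ and $\Lambda_M>0$ by
\[
w(\xi):=\sup_k\frac{\xi^k}{M_k},\qquad w\big(\Lambda_M(t)^\gamma\big)=2+|t| .
\]
The conditions on $M$ give, for $l\le k$, $p\in\N$ and $\xi\geq0$,
\begin{equation}\label{weights}
\tbinom kl M_lM_{k-l}\le M_k,\qquad k!\le C^kM_k,\qquad \xi^pw(\xi)\le w(C_p\xi).
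\end{equation}
For the Gevrey class $M_k=k!^\sigma$, $\sigma\ge1$, one has $\Lambda_M(t)\asymp(\log(2+|t|))^{\sigma/\gamma}$. The analytic class is $\sigma=1$.

\begin{theorem}\label{log}
Let $V\in C_b^M(\R,\cA_\rho)$. Assume that either
\begin{itemize}
\item[(a)] $\rho<\mu-1$, or
\item[(b)] $\rho=\mu-1$ and $\la V\ra\in C_b^M(\R,\cA_{\rho'})$ for some $\rho'<\mu-1$.
\end{itemize}
Then for all $r>0$ and $t,s\in\R$
\begin{equation}\label{logb}
\|\cU(t,s)\psi\|_r\le C_r\big(\|\psi\|_r+\Lambda_M(t-s)^r\|\psi\|_0\big).
\end{equation}
\end{theorem}

\subsection{Lower bounds}

By \emph{the circle} we mean the system $\cH=L^2(\T)$, $K=1+|D|$, $H_0=|D|^\mu$, $\cA_m=\operatorname{Op}S^m_{1,0}$, where $D=-i\partial_x$. It satisfies the assumptions for every $\mu>1$. A function $G\geq1$ is \emph{subpolynomial} if $G(t)\le C_\epsilon\la t\ra^\epsilon$ for all $\epsilon>0$. In the next three theorems $\psi$ is one solution of \eqref{LS} with $\psi(0)\in\cH^\infty$. The inequalities hold for all $r>0$ and all large $t$, with some $c>0$.

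\begin{theorem}\label{lowfinite}
On the circle, for any $\rho<\mu$ and $\alpha>0$, there are $V\in C_b^\alpha(\R,\cA_\rho)$ and $\psi$ such that
\[
\|\psi(t)\|_r\ge \tfrac12(ct)^{r/\beta}\ \text{ if }\beta>0,\qquad \|\psi(t)\|_r\ge \tfrac12(ce^{ct})^r\ \text{ if }\beta=0 .
\]
If $\beta<0$, all the norms $\|\psi(t)\|_r$, $r>0$, tend to infinity at a finite time. For $\rho=0$ one can take for $V$ a real potential.
\end{theorem}

\begin{theorem}\label{lowslow}
Consider any system in which $n+\lambda$ is an eigenvalue of $K$ for all large $n$, and any $\rho<\mu$.
\begin{itemize}
\item[(i)] For each $M$ there are $V\in C_b^M(\R,\cA_\rho)$ and $\psi$ with $\|\psi(t)\|_r\ge\frac12(c\Lambda_M(t))^r$.
\item[(ii)] For each subpolynomial $G$ there are $V\in C_b^\infty(\R,\cA_\rho)$ and $\psi$ with $\|\psi(t)\|_r\ge\frac12G(t)^r$.
\end{itemize}
On the circle, for $\rho\geq0$, one can take for $V$ a real potential.
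\end{theorem}

Thus the rates in Theorems \ref{old}, \ref{finite} and \ref{log} are optimal. The next two results show that the restrictions on $\rho$ are optimal too.

\begin{theorem}\label{nolog}
On the circle, for each subpolynomial $G$ there are real functions $a(t)$ and $W(t,x)$, with $|\partial_t^ka|+|\partial_t^k\partial_x^lW|\le C_l\,k!$, such that for
\[
V(t)=a(t)\big(|D-\tfrac12|^\mu-|D|^\mu\big)+W(t,x)
\]
some $\psi$ satisfies $\|\psi(t)\|_r\ge\frac12G(t)^r$. This $V$ is analytic in time with values in $\cA_{\mu-1}$.
\end{theorem}

For $\mu=2$ the Hamiltonian is $(D-a(t)/2)^2+W(t,x)$, up to a scalar function of $t$.

\begin{theorem}\label{maximal}
On $\mathbb S^2$ let $K=(\triangle+\frac14)^{1/2}$, $H_0=K^2$ and $\cA_m=\operatorname{Op}S^m_{1,0}$. Every neighbourhood of $0$ in $C_b^\infty(\R,\cA_2)$ contains a $V$, periodic with some period $2T$, whose propagator is bounded on every $\cH^r$ and satisfies $\|\cU(2NT,0)\|_{\cL(\cH^r)}\ge e^{crN}$ for some $c>0$ and all $r>0$, $N\in\N$.
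\end{theorem}

\begin{remark}
The potential in Theorem \ref{nolog} is only $C^\infty$ in $x$. We do not decide whether analyticity in phase space restores a logarithmic bound for all $\rho<\mu$. Also, Theorems \ref{lowfinite}, \ref{nolog} and \ref{maximal} prove optimality within the abstract class. A particular system may obey better bounds.
\end{remark}

\subsection{Applications}

\begin{corollary}[Zoll manifolds]\label{zoll}
Let $H(t)=\triangle_g+V(t)$ on a Zoll manifold, with $V(t)$ pseudodifferential of order $\rho\in[0,2)$. If $V$ is $C_b^\alpha$ in time with $\alpha>\rho-1$, the $H^r$ norms grow at most like $t^{r/(1+\alpha-\rho)}$. If $V$ is Gevrey of index $\sigma$ in time and $\rho<1$, they grow at most like $(\log t)^{r\sigma}$.
\end{corollary}

\begin{corollary}[Anharmonic oscillators]\label{anh}
Let $H(t)=D^2+x^{2q}+\sum_{j=0}^ma_j(t)x^j$ on $\R$, with $q\ge2$, $m<2q$ and $a_j$ real. Let $\cH^r$ be the domain of $(D^2+x^{2q})^{r(q+1)/(2q)}$. If $a_j\in C_b^\alpha$ and $\beta=(q+1-m+\alpha(q-1))/(q+1)>0$, then \eqref{poly} holds. If the $a_j$ are Gevrey of index $\sigma$, and either $m<q-1$ or $m=q-1$ is odd, the growth is at most $(\log t)^{r\sigma(q+1)/(q-1)}$.
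\end{corollary}

The last case includes the forced quartic oscillator $D^2+x^4+a(t)x$.

\section{Proofs of the abstract theorems}

\subsection{Scheme of the proof}

For Theorem \ref{finite} we correct $K^{2r}$ to an almost conserved operator. Each time derivative of $V$ gains $\gamma$ orders, and mollification gains $\theta\gamma$ more. For Theorem \ref{log} we correct the subspace $\{K\le n\}$ to a moving subspace from which solutions escape at a rate of about $1/w(cn^\gamma)$.

We use the following solution of the homological equation \cite[Lemmas 3.5 and A.2]{BGMR}. One has $H_0\in\cA_\mu$, and there is an explicit linear map $\mathcal R:\cA_m\to\cA_{m-\gamma}$ such that
\begin{equation}\label{hom}
i[H_0,\mathcal RA]-(A-\la A\ra)\in\cA_{m-1}.
\end{equation}
By the closed graph theorem, $A^*$, $\la A\ra$, $\mathcal RA$ and the expression \eqref{hom} depend continuously on $A$ in the corresponding spaces.

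\subsection{The iterative lemma}

\begin{lemma}\label{iter}
Let $\rho<\mu$, $V\in C_b^\alpha(\R,\cA_\rho)$, $\alpha=k+\theta$ and $r>0$. There are $J_l\in C_b^{\alpha-l}(\R,\cA_{2r-(\mu-\rho)-l\gamma})$, $0\le l\le k$, such that $I=K^{2r}+\sum_lJ_l$ satisfies
\[
S:=\partial_t(I-J_k)+i[H,I]\in C_b^0(\R,\cA_{2r-\beta}).
\]
The $J_l$ and $S$ stay bounded when $V$ stays bounded in $C_b^\alpha(\R,\cA_\rho)$.
\end{lemma}

\begin{proof}
Let $\fL_m$ consist of the polynomials $A=\sum_{l=0}^k\varepsilon^lA_l$ with $A_l\in C_b^{\alpha-l}(\R,\cA_{m-l\gamma})$, multiplied modulo $\varepsilon^{k+1}$. Then $[\fL_m,\fL_{m'}]\subset\fL_{m+m'-1}$, and $\partial A:=\sum_{l<k}\varepsilon^{l+1}\dot A_l$ is a derivation from $\fL_m$ to $\fL_{m+\gamma}$. Put $D_h=\partial+i[h,\cdot\,]$. We allow formal series whose terms have orders tending to $-\infty$. Modulo any fixed $\fL_{-N}$ they are finite sums.

Suppose $h=H_0+Z+R$, where $Z\in\fL_\rho$ commutes with $K$ and $R\in\fL_m$, $m\le\rho$. Define $X\in\fL_{m-\gamma}$ and $Z'\in\fL_m$ recursively by $X_{-1}=0$ and
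\[
X_l=\mathcal R(R_l-\dot X_{l-1}),\qquad Z'_l=\la R_l-\dot X_{l-1}\ra .
\]
Let $\delta=\min(1,\mu-\rho)$. By \eqref{hom}, and since $[Z+R,X]\in\fL_{m-(\mu-\rho)}$, we have $D_hX=R-Z'$ modulo $\fL_{m-\delta}$. The map $\ad_X=[X,\cdot\,]$ lowers orders by at least $\mu-\rho$, so $\mathcal T=\exp(i\ad_X)$ is defined on formal series. From $[i\ad_X,D_h]=-i\ad_{D_hX}$ we get
\[
\mathcal TD_h\mathcal T^{-1}=D_{h'},\qquad h'=h-\sum_{p\ge0}\frac{(i\ad_X)^p}{(p+1)!}D_hX\in H_0+Z+Z'+\fL_{m-\delta}.
\]
Start from $h=H$. After $N$ steps we reach $h_N=H_0+Z_N+R_N$, with $[Z_N,K]=0$ and $R_N\in\fL_{\rho-N\delta}$. The series $\hat I=\mathcal T_1^{-1}\cdots\mathcal T_N^{-1}K^{2r}$ lies in $K^{2r}+\fL_{2r-(\mu-\rho)}$, and
\[
D_H\hat I=\mathcal T_1^{-1}\cdots\mathcal T_N^{-1}\,i[R_N,K^{2r}]\in\fL_{2r-\beta}
\]
for $N$ large. Truncate $\hat I$ at a sufficiently negative order, and set $\varepsilon=1$ in the resulting identity. Only finitely many continuous linear and bilinear operations were used, which gives the last assertion.
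\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Assume first that $V\in C_b^\infty$, so that Theorem \ref{old} provides smooth solutions. All constants will depend only on the $C_b^\alpha$ seminorms of $V$. Fix $r>\beta/2$ and let $m=2r-(\mu-\rho)-k\gamma$ be the order of $J_k$. Note that
\begin{equation}\label{orders}
m+(1-\theta)\gamma=2r-\beta .
\end{equation}
Let $J^{(j)}$ be the mollification of $J_k$ in time at scale $2^{-j\gamma}$, and $\Delta_j=J^{(j)}-J_k$. In $\cA_m$ we have
\[
\Delta_j=O(2^{-j\theta\gamma}),\qquad \partial_tJ^{(j)}=O(2^{j(1-\theta)\gamma}).
\]
Take a dyadic partition $\sum_j\eta_j^2=1$, with $\eta_j=\eta(2^{-j}K)$ and $\eta\in C_c^\infty(\frac12,2)$. Put $\tilde I=I+\sum_j\eta_j^2\Delta_j$. Then
\begin{equation}\label{dI}
\partial_t\tilde I+i[H,\tilde I]=S+\sum_j\eta_j^2\big(\partial_tJ^{(j)}+i[H,\Delta_j]\big)+i\sum_j\big(\eta_j[V,\eta_j]+[V,\eta_j]\eta_j\big)\Delta_j .
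\end{equation}
Here $[H,\Delta_j]=O(2^{-j\theta\gamma})$ in $\cA_{m+\gamma}$. Also $[V,\eta_j]=O(2^{-j})$ in $\cO_\rho$. This follows from Fourier inversion for $\eta$ and the bound $\wp([V,e^{iyK}])\le|y|\,\wp([V,K])$, valid for the operator norms defining $\cO_\rho$. By Lemma \ref{dyadic}, \eqref{orders} and $\rho-1<\gamma$, the right side of \eqref{dI} is bounded in $\cO_{2r-\beta}$. In the same way $\tilde I-K^{2r}$ is bounded in $\cO_{2r-(\mu-\rho)}$.

For a smooth solution and $\Lambda\ge1$ set $F=\operatorname{Re}\la\tilde I\psi,\psi\ra+C_0\Lambda^{2r}\|\psi\|_0^2$. If $C_0$ is large, then $F\asymp\|(K+\Lambda)^r\psi\|^2$ uniformly in $\Lambda$. Moreover
\[
|\dot F|\le C\|\psi\|_{r-\beta/2}^2\le C\|(K+\Lambda)^{r-\beta/2}\psi\|^2\le C\Lambda^{-\beta}F .
\]
Hence $\|(K+\Lambda)^r\cU(t,s)(K+\Lambda)^{-r}\|\le C\exp(C\Lambda^{-\beta}|t-s|)$. Interpolation with $r=0$ extends this to all $r>0$. Choose $\Lambda=\la t-s\ra^{1/\beta}$ if $\beta>0$, and $\Lambda=1$ if $\beta=0$.

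A general $V$ is the limit in $C_b^0(\R,\cA_\rho)$ of its time mollifications $V_n$, which are bounded in $C_b^\alpha$. Their propagators obey the estimates uniformly. By Duhamel's formula, $\cU_n(t,s)\psi$ is a Cauchy sequence in every $\cH^r$ for $\psi\in\cH^\infty$, locally uniformly in $t,s$. The limit is the required propagator. Negative $r$ follow by duality. \qed

\subsection{Almost invariant subspaces}

In this subsection $0\le\rho<\gamma$ and $V\in C_b^M(\R,\cO_\rho)$. We assume that \eqref{LS} has a unitary propagator, locally bounded on every $\cH^r$. The algebra $\cA$ plays no role. For $n\in\N+\lambda$ put $P=\one(K\le n)$ and $Q=1-P$.

\begin{proposition}\label{barrier}
Let $r>0$. There are $c,C>0$ such that for all large $n$ and all smooth solutions
\begin{equation}\label{bar}
\|Q\psi(t)\|\le2\|Q\psi(s)\|+Cn^{\rho-\gamma-r}\big(\|\psi(t)\|_r+\|\psi(s)\|_r\big)+4n^{-r-1}\|\psi(s)\|_0,
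\end{equation}
provided $|t-s|\le w(cn^\gamma)$.
\end{proposition}

\begin{proof}
Let $E$ be the midpoint of $[f(n),f(n+1)]$, and $g\asymp n^\gamma$ its half length. Let $A=H_0-E$ on $Q\cH$ and $B=E-H_0$ on $P\cH$. For large $n$ we have $A\ge cK^\gamma$ and $B\ge g$. We look for $Y(t)=QY(t)P$ whose graph is almost invariant. With $\Gamma=P+Y$ and $D_t=-i\partial_t$, a direct computation gives
\begin{equation}\label{ric}
H\Gamma-\Gamma PH\Gamma-i\dot\Gamma=AY+YB+D_tY+\cN,\qquad \cN:=(Q-Y)V(P+Y).
\end{equation}
With $\chi$ as in Lemma \ref{mult}, we shall solve
\begin{equation}\label{cut}
AY+YB+D_tY=-\chi(D_t/g)\cN .
\end{equation}

\emph{Step 1: norms.} For functions with values in $\cL(\cH)$ let $|F|=\sum_ka^kM_k^{-1}\sup_t\|\partial_t^kF\|$. By \eqref{weights} this is a Banach algebra norm. Put $p=r+\rho$ and
\[
\Theta=K/n,\qquad V_1=V\Theta^{-\rho},\qquad V_2=\Theta^{p-\rho}V\Theta^{-p},\qquad \sY=\Theta^\rho Y\Theta^{-p}.
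\]
For a small $a>0$ independent of $n$ we have $|V_1|+|V_2|\le Cn^\rho$. Moreover
\[
\cN\Theta^{-p}=Q\Theta^{\rho-p}V_2P+QV_1\sY-Q\Theta^{-\rho}\sY P\Theta^\rho V_2P-Q\Theta^{-\rho}\sY P\Theta^pV_1\sY .
\]
Since $\Theta\le1$ on $P\cH$ and $\Theta\ge1$ on $Q\cH$, the map $\sY\mapsto\cN\Theta^{-p}$ has size and Lipschitz constant $O(n^\rho)$ on the ball $|\sY|\le1$.

\emph{Step 2: solution of \eqref{cut}.} Let $T_\tau=e^{-\tau D_t}\chi(D_t/g)$. The $\tau$ derivative of $e^{-\tau A}(T_\tau F)e^{-\tau B}$ is minus the left side of \eqref{cut} evaluated at this operator. So \eqref{cut} holds if
\begin{equation}\label{fix}
\sY=-\int_0^\infty\Theta^\rho e^{-\tau A}\,T_\tau(\cN\Theta^{-p})\,e^{-\tau B}\,d\tau .
\end{equation}
Lemma \ref{mult} gives $|T_\tau F|\le Ce^{\tau g}|F|$, while $\|e^{-\tau B}\|\le e^{-\tau g}$. Furthermore
\[
\|\Theta^\rho e^{-\tau A}\|\le\sup_{x\ge n}(x/n)^\rho e^{-c\tau x^\gamma}\le C\big(1+(\tau n^\gamma)^{-\rho/\gamma}\big)e^{-c\tau n^\gamma/2}.
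\]
The integral of this bound is $O(n^{-\gamma})$, because $\rho<\gamma$. For large $n$ the right side of \eqref{fix} is therefore a contraction of the unit ball. Its fixed point satisfies $|\sY|\le Cn^{\rho-\gamma}$, so
\begin{equation}\label{Ysmall}
\|Y\|\le1,\qquad \|Y\psi\|\le|\sY|\,\|P\Theta^p\psi\|\le Cn^{\rho-\gamma-r}\|\psi\|_r .
\end{equation}
By \eqref{cut}, $Y$ takes values in the domain of $H_0$. The expression \eqref{ric} now equals $(1-\chi(D_t/g))\cN$. By Lemma \ref{mult} and \eqref{weights}, its norm is at most
\[
Cn^\rho\inf_kM_k\Big(\frac{C}{ag}\Big)^k=\frac{Cn^\rho}{w(ag/C)}\le\epsilon:=\frac{n^{-r-1}}{w(cn^\gamma)}
\]
for a suitable $c>0$ and large $n$.

\emph{Step 3: dynamics.} Let $d(t)$ be the distance from $\psi(t)$ to $\Gamma(t)P\cH$. The operator $Q-Y=1-\Gamma$ vanishes on this subspace and has norm at most $2$. Hence $d\le\|(Q-Y)\psi\|\le2d$.

Solve $i\dot\phi=PH\Gamma\phi$ in $P\cH$, choosing $\phi(s)$ so that $\Gamma(s)\phi(s)$ is the orthogonal projection of $\psi(s)$ on $\Gamma(s)P\cH$. By \eqref{ric}, $v=\Gamma\phi$ satisfies $\|i\dot v-Hv\|\le\epsilon\|\phi\|\le\epsilon\|v\|$. Duhamel's formula and Gronwall's lemma give
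\[
\|v(t)-\cU(t,s)v(s)\|\le(e^{\epsilon|t-s|}-1)\|\psi(s)\|_0 .
\]
As $\epsilon|t-s|\le n^{-r-1}\le1$, we obtain $d(t)\le d(s)+2n^{-r-1}\|\psi(s)\|_0$. Together with \eqref{Ysmall} this proves \eqref{bar}.
\end{proof}

\subsection{Proof of Theorem \ref{log}}

In case (a) we may assume $\rho\ge0$. Let $n_j=2^j+\lambda$ and $Q_j=\one(K>n_j)$. Choose $j_0$ with $n_{j_0}\asymp C_1\Lambda_M(t-s)$, where $C_1$ is so large that \eqref{bar} applies to all $n_j$, $j\ge j_0$. We have
\[
\|\psi\|_r^2+n_{j_0}^{2r}\|\psi\|_0^2\asymp n_{j_0}^{2r}\|\psi\|_0^2+\sum_{j\ge j_0}n_j^{2r}\|Q_j\psi\|^2 .
\]
Multiply \eqref{bar} by $n_j^r$, square and sum. This gives
\[
\|\psi(t)\|_r^2\le C\|\psi(s)\|_r^2+Cn_{j_0}^{2r}\|\psi(s)\|_0^2+Cn_{j_0}^{2(\rho-\gamma)}\|\psi(t)\|_r^2 .
\]
For large $C_1$ the last term is absorbed, and \eqref{logb} follows.

In case (b) let $X=\frac12(\mathcal RV+(\mathcal RV)^*)\in C_b^M(\R,\cA_0)$ and $F=\dot X+i[H,X]$. By \eqref{hom}, $F-(V-\la V\ra)$ has order $\max(0,\gamma-1)<\gamma$. The function $e^{iX}\psi$ solves the equation with Hamiltonian
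\[
H-\int_0^1e^{i\tau X}Fe^{-i\tau X}d\tau=H-F-\int_0^1(1-\tau)e^{i\tau X}\,i[X,F]\,e^{-i\tau X}d\tau .
\]
The commutator $[X,F]$ has order $\gamma-1$. The Banach algebra norm of Step 1, taken on each $\cH^s$, shows that $e^{i\tau X}\in C_b^M(\R,\cO_0)$ uniformly for $|\tau|\le1$. So the new Hamiltonian is $H_0+V'$, with $V'\in C_b^M(\R,\cO_{\rho''})$ for some $0\le\rho''<\gamma$. Proposition \ref{barrier} and the preceding argument apply to it. Conjugating back preserves \eqref{logb}. \qed

\section{Proofs of the lower bounds}

\subsection{Two lemmas on approximate solutions}

Let $V$ be smooth on $(-\infty,T_*)$ with values in $\cA_\rho$, where $\rho<\mu$ and $T_*\le\infty$. After a cutoff in time, Theorem \ref{old} gives smooth solutions on this interval. Let $\tilde\psi:[t_*,T_*)\to\cH^\infty$ be piecewise $C^1$. Its \emph{defect} is $\int\|(i\partial_t-H)\tilde\psi\|dt$ plus the sum of the norms of its jumps.

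\begin{lemma}\label{shadow}
Suppose that $\tilde\psi$ has finite defect and that $\|\one(K\ge N(t))\tilde\psi(t)\|\to1$ as $t\to T_*$. Then some smooth solution satisfies $\|\psi(t)\|_r\ge\frac12N(t)^r$ for all $r>0$ and all $t$ near $T_*$.
\end{lemma}

\begin{proof}
Take $\psi(t_0)=\tilde\psi(t_0)$, where the defect after $t_0$ is less than $\frac14$. Duhamel's formula gives $\|\psi-\tilde\psi\|\le\frac14$ on $[t_0,T_*)$.
\end{proof}

On the circle write $e_n=e^{inx}/\sqrt{2\pi}$, $E(\xi)=|\xi|^\mu$ and $\omega_n=E(n+1)-E(n)$.

\begin{lemma}\label{pulse}
Let $\mathsf De_k=d_ke_k$ with $d_k$ real. Let $j=q-p\ne0$, $d_p=d_q=0$ and $|d_{p-j}|,|d_{q+j}|\ge\kappa$. Let $u\ge0$ be $C^1$ on $[0,T]$, with $\vartheta(t)=\int_0^tu$ and $\vartheta(T)=\pi/2$. Put
\[
\phi^0=\cos\vartheta\,e_p-i\sin\vartheta\,e_q,\qquad
\phi^1=-u\Big(\frac{\cos\vartheta}{d_{p-j}}e_{p-j}-\frac{i\sin\vartheta}{d_{q+j}}e_{q+j}\Big).
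\]
Then $\phi^0$ goes from $e_p$ to $-ie_q$, $\|\phi^1\|\le u/\kappa$, and
\[
(i\partial_t-\mathsf D-2u\cos jx)(\phi^0+\phi^1)=(i\partial_t-2u\cos jx)\phi^1=O\big((u^2+|\dot u|)/\kappa\big).
\]
\end{lemma}

\begin{proof}
One checks that $\mathsf D\phi^0=0$ and $(i\partial_t-2u\cos jx)\phi^0=\mathsf D\phi^1$.
\end{proof}

The lemma applies to $H_0+2u(t)\cos(x-\omega_nt)$. Indeed, in the frame moving at speed $\omega_n$, and after removing a scalar phase, $d_k=E(k)-E(n)-\omega_n(k-n)$. So we may take $p=n$, $q=n+1$ and $\kappa\asymp n^{\mu-2}$.

\subsection{Proof of Theorem \ref{lowslow}}

Choose unit vectors with $Ke_n=(n+\lambda)e_n$, and put $\omega_n=f(n+1+\lambda)-f(n+\lambda)$. Let $B_n(t)$ be the sum of $e^{-i\omega_nt}\la\cdot,e_n\ra e_{n+1}$ and its adjoint. Smoothing operators embed continuously in $\cA_\rho$, by Assumption I and the closed graph theorem. So $\wp(\partial_t^lB_n)\le Cn^p\omega_n^l$, with $C$ and $p$ depending only on $\wp$.

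Let $\epsilon_n>0$, $n\ge n_0$, satisfy $\epsilon_n=O(n^{-\infty})$. Let $I_n$ be consecutive intervals of length $\pi/(2\epsilon_n)$, starting at $0$. With $\varphi$ the standard Gaussian density, set
\[
V^0=\sum_n\epsilon_n\one_{I_n}B_n,\qquad V=\sum_n\epsilon_n(\one_{I_n}*\varphi)B_n .
\]
During $I_n$, the flow of $H_0+V^0$ rotates $e_n$ into a multiple of $e_{n+1}$, within the span of these two vectors. Since $\int\|V-V^0\|dt\le C\sum\epsilon_n$, this motion has finite defect for $H_0+V$. Lemma \ref{shadow} gives
\begin{equation}\label{level}
\|\psi(t)\|_r\ge\tfrac12n^r\qquad(t\in I_n,\ n\text{ large}).
\end{equation}
On the circle we may instead take $B_n=2\cos(x-\omega_nt)$. Then Lemma \ref{pulse}, with $u=\epsilon_n$ and matching phases on consecutive intervals, adds a defect $C\sum\epsilon_nn^{2-\mu}<\infty$. So \eqref{level} still holds.

Since $\sum_n|\partial_t^l(\one_{I_n}*\varphi)|\le\|\varphi^{(l)}\|_{L^1}\le l!$, we have
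\begin{equation}\label{der}
\wp(\partial_t^kV)\le C\sum_{l\le k}\tbinom kl\,l!\,\sup_n\epsilon_nn^p\omega_n^{k-l}<\infty .
\end{equation}

For (i) take $\epsilon_n=1/w(\omega_n)$. The supremum in \eqref{der} is at most $CM_{k-l+p'}\le C^{k+1}M_{k-l}$, for some $p'$ depending on $p$. So $V\in C_b^M$ by \eqref{weights}. For $t\in I_n$ and large $n$ we have $2+t\le Cn\,w(Cn^\gamma)\le w(C'n^\gamma)$. Hence $n\ge c\Lambda_M(t)$.

For (ii) we may assume that $G$ is nondecreasing and unbounded on $[0,\infty)$. Then $T_n=\sup\{t\geq0:G(t)\le n\}$ is nondecreasing and grows faster than any power of $n$. Take $\epsilon_n=n^2/T_n$. If $n_0$ is large, then
\begin{equation}\label{Tn}
\sum_{m=n_0}^n\pi/\epsilon_m<T_n .
\end{equation}
Hence $G(t)\le n$ on $I_n$, and \eqref{level} concludes the proof. \qed

\subsection{Proof of Theorem \ref{nolog}}

Take $\epsilon_n$ as in \eqref{Tn} and put $Z=|D-\frac12|^\mu-|D|^\mu$. The operator $H_0$ has the same eigenvalue at $e_n$ and $e_{-n}$, while $H_0+Z$ has the same eigenvalue at $e_{-n}$ and $e_{n+1}$. We use these two degeneracies in turn.

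Divide $[0,\infty)$ into consecutive intervals $I_{n_0},I'_{n_0},I_{n_0+1},\dots$, with $|I_n|=|I_n'|=\pi/(2\epsilon_n)\ge1$. Define $(a^0,W^0)=(0,0)$ for $t<0$, and
\[
(a^0,W^0)=(0,\,2\epsilon_n\cos2nx)\ \text{ on }I_n,\qquad (a^0,W^0)=(1,\,2\epsilon_n\cos(2n+1)x)\ \text{ on }I_n' .
\]
Apply Lemma \ref{pulse} with $(p,q)=(n,-n)$ on $I_n$, and with $(p,q)=(-n,n+1)$ on $I_n'$. In both cases $\kappa\ge1$. We obtain $\tilde\psi^0$ with finite defect for $H_0+a^0Z+W^0$. On $I_n\cup I_n'$ its frequencies $k$ satisfy $n\le|k|\le3n+2$, and its norm is $1+O(\epsilon_n)$.

Let $a=a^0*\varphi$ and $W=W^0*\varphi$, with convolution in $t$. These satisfy the stated analytic bounds, and $\int\|W-W^0\|_{L^\infty}dt\le C\sum\epsilon_n$.

The error $(a-a^0)Z$ is not small, so we remove it by a change of gauge. Put $\Phi(t)=\int_{-\infty}^t(a-a^0)$. Each jump of $a^0$ contributes to $a-a^0$ a translate of $\pm(\one_{\R_+}*\varphi-\one_{\R_+})$. This function is odd with Gaussian decay, so its primitive has Gaussian decay at both ends. Therefore $\int_{I_n\cup I_n'}|\Phi|\le C$. For $\tilde\psi=e^{-i\Phi Z}\tilde\psi^0$ we compute
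\begin{align*}
(i\partial_t-H)\tilde\psi={}&e^{-i\Phi Z}(i\partial_t-H_0-a^0Z-W^0)\tilde\psi^0\\
&+(W^0-W)\tilde\psi+[e^{-i\Phi Z},W^0]\tilde\psi^0 .
\end{align*}
On $I_n\cup I_n'$ the last term involves only frequencies $O(n)$, so it is $O(\epsilon_nn^\gamma|\Phi|)$. Thus $\tilde\psi$ has finite defect. By \eqref{Tn}, $G(t)\le n$ on $I_n\cup I_n'$, and Lemma \ref{shadow} applies. \qed

\subsection{Proof of Theorem \ref{lowfinite}}

Note that $\gamma+\beta=\mu-\rho+\alpha\gamma>0$. For a small $c_0>0$ let $\nu$ solve
\[
\dot\nu=c_0\nu^{1-\beta},\qquad\nu(0)=1,
\]
on its maximal interval $[0,T_*)$. Then $\nu\asymp\la t\ra^{1/\beta}$ if $\beta>0$, and $\nu=e^{c_0t}$ if $\beta=0$. If $\beta<0$, then $\nu$ blows up at $T_*<\infty$.

\begin{proposition}\label{transport}
On some interval $[t_*,T_*)$ there are a smooth real potential $W$ with
\begin{equation}\label{Wb}
|\partial_t^l\partial_x^{l'}W|\le C_{l,l'}\,\nu^{1-\beta+l\gamma},
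\end{equation}
and a function $\tilde\psi$ with finite defect for $H_0+W$. As $t\to T_*$, one has $\|\tilde\psi\|\to1$ and $\|\one(|D-\nu|\ge\nu/4)\tilde\psi\|=O(\nu^{-\infty})$.
\end{proposition}

\begin{proof}[Proof when $\beta\ge3-\mu$]
Let $\nu(t_n)=n$ and $\epsilon=2/(t_{n+1}-t_n)$. Then $\epsilon\asymp c_0n^{1-\beta}\le c_0n^{\mu-2}$. During $[t_n,t_{n+1}]$ we steer $e_n$ \emph{exactly} to a multiple of $e_m$, $m=n+1$. There are two stages of length $1/\epsilon$, and in each we measure time from its beginning. Fix $b\in C_c^\infty(0,1)$ with $b\ge0$ and $\int b=1$.

For $v=\sum v_ke_k$ let $\|v\|_*=\sum|v_k|e^{|k-m|}$. The free flow and translations are isometries for this norm. Multiplication by $e^{ijx}$ has norm at most $e^{|j|}$.

In the first stage take $W=2u(t)\cos(x-\omega_nt)$, with $u=\frac\pi2\epsilon b(\epsilon t)$. Its propagator is bounded in $\|\cdot\|_*$ by an absolute constant. The error in Lemma \ref{pulse} involves only modes $|k-m|\le3$. So, up to a phase, the final state is $e_m+\xi$ with $\|\xi\|_*\le C\epsilon n^{2-\mu}\le Cc_0$.

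In the second stage let $\Omega_j=E(m+j)-E(m)$, and take
\[
W=\epsilon b(\epsilon t)\sum_{j\ne0}2\operatorname{Re}\big(z_je^{i(jx-\Omega_jt)}\big),\qquad \|z\|:=\sum_{j\neq0}|z_j|e^{|j|}\le2\|\xi\|_* .
\]
Let $v=e^{iH_0/\epsilon}\psi(1/\epsilon)$. In the interaction picture, the term of order $p$ in the Dyson series is $p$-linear in $z$ over $\R$, with norm at most $2^p/p!$. Hence, for $j\ne0$,
\[
v_{m+j}=\xi_{m+j}-iz_j-i\bar z_{-j}\int_0^1b(\tau)e^{i(\Omega_j+\Omega_{-j})\tau/\epsilon}d\tau+\mathcal Q_j(z).
\]
Here $\mathcal Q(0)=0$, and $\mathcal Q$ has Lipschitz constant $O(c_0)$ for the norm $\|\cdot\|$. By convexity, $\Omega_j+\Omega_{-j}\ge\Omega_1+\Omega_{-1}\ge cn^{\mu-2}$. So the integral is $O(c_0)$, uniformly in $j$. For small $c_0$, independent of $n$, the contraction principle gives $z$ in the stated ball with $v_{m+j}=0$ for all $j\ne0$. By unitarity $v$ is a unit multiple of $e_m$.

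Concatenating the steps gives an exact solution $\tilde\psi$, with $\|\tilde\psi\|_*\le C$ during each step. This implies the frequency localization. The potential vanishes near the ends of each stage. Finally \eqref{Wb} follows from $\epsilon\le Cn^\gamma$ and $|\Omega_j|\le C|j|^\mu n^\gamma$.
\end{proof}

\begin{proof}[Proof when $\beta<3-\mu$]
Here we accelerate a trapped Gaussian. Put
\[
\kappa=E''(\nu),\quad \varrho=\nu^{(3-\mu-\beta)/4},\quad \eta=\frac{\dot\varrho}{\kappa\varrho},\quad \zeta=\varrho^2+i\eta,\quad q=\tfrac12(\kappa\zeta^2-i\dot\zeta).
\]
The choice of $\eta$ makes $q$ real, and $2q=\kappa\varrho^4-\kappa\eta^2+\dot\eta$. These three terms are constant multiples of $\nu^{1-\beta}$ or of $\nu^{1-\beta-(\gamma+\beta)}$. Also $\varrho$ is a positive power of $\nu$, $\varrho^2\le\nu$, and $|\eta|\le C\varrho^4/\nu\le C\varrho^2$.

Let $\dot y=E'(\nu)$, $z=x-y(t)$ and $i\dot A/A=E(\nu)-\nu E'(\nu)+\kappa\zeta/2$. Substitution shows that $g=A\exp(i\nu z-\zeta z^2/2)$ solves, on $\R$,
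\[
i\partial_tg=\Big(E(\nu)+E'(\nu)(D-\nu)+\frac\kappa2(D-\nu)^2-\dot\nu z+qz^2\Big)g .
\]
We normalize $\|g\|_{L^2(\R)}=1$, so that $|A|^2=\varrho/\sqrt\pi$. Let $p_1,p_2$ be smooth real $2\pi$-periodic functions with $p_i(z)=z^i$ for $|z|\le1$. Set
\[
W=-\dot\nu\,p_1(z)+q\,p_2(z),\qquad \tilde\psi(t,x)=\sum_{l\in\Z}g(t,x+2\pi l).
\]
A time derivative of a power of $\nu$ costs a factor $\nu^{-\beta}\le\nu^\gamma$, and $\dot y=\mu\nu^\gamma$. This gives \eqref{Wb}.

The Fourier coefficients of $\tilde\psi$ are bounded by $C\varrho^{-1/2}e^{-c(k-\nu)^2/\varrho^2}$, which gives the frequency localization. Since $\varrho\to\infty$, we have $\|\tilde\psi\|\to1$. Replacing $z^i$ by $p_i(z)$ produces an error $O(\nu^{-\infty})$. Replacing the Taylor polynomial of $E$ by $E$ produces an error $O(\nu^{\mu-3}\varrho^3)=O(\nu^{-\beta}\varrho^{-1})$. Both errors are integrable in time, since $\nu^{-\beta}dt=d\nu/(c_0\nu)$.
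\end{proof}

We now finish the proof of the theorem. Take a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,\frac32]$, and put
\[
V=\chi(D/\nu)\,W\,\chi(D/\nu).
\]
If $\rho=0$ we may simply take $V=W$. Multiply $V$ by a smooth cutoff in time near $t_*$, and extend it by zero outside $[t_*,T_*)$.

By \eqref{Wb} and the frequency localization, $(V-W)\tilde\psi=O(\nu^{-\infty})$. So the defect stays finite, and Lemma \ref{shadow} gives $\|\psi(t)\|_r\ge\frac12(\nu/2)^r$ near $T_*$.

It remains to check the regularity of $V$. For every real $s$, $\chi(D/\nu)$ is $O(\nu^{-s})$ in $\cA_s$. As $1-\beta-\rho=-\alpha\gamma$, \eqref{Wb} gives, for the seminorms of $\cA_\rho$,
\[
\wp(\partial_t^lV)\le C_lh^{\alpha-l},\qquad h:=\nu^{-\gamma}.
\]
Extend $h$ by $1$ for $t\le0$ and by $0$ for $t\ge T_*$. It is nonincreasing, and $\frac12$-Lipschitz for small $c_0$, because $\dot h=-\gamma c_0\nu^{-\gamma-\beta}$. If $T_*<\infty$, then $\alpha\gamma<\rho-1<\gamma$, so $k=0$ and no derivative is needed at $T_*$.

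Let $F=\partial_t^kV$ and $t<t'$. If $t'-t\ge h(t)$, then
\[
\wp(F(t')-F(t))\le Ch(t)^\theta\le C(t'-t)^\theta .
\]
Otherwise $h\ge h(t)/2$ on $[t,t']$, and the same difference is at most $Ch(t)^{\theta-1}(t'-t)\le C(t'-t)^\theta$. Hence $V\in C_b^\alpha(\R,\cA_\rho)$. \qed

\subsection{Proof of Theorem \ref{maximal}}

Let $L$ be the angular momentum about an axis, and let $k,\ell$ be the principal symbols of $K,L$. On the cone $|\ell|<k$ these are action variables. The conjugate angles $(\theta,\phi)\in\T^2$ can be chosen homogeneous of degree zero: measure them from the covectors pointing north at a fixed point of the equator.

Fix a large integer $j$, and a real $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Set
\[
G_\pm=K\pm L/j,\qquad b_\pm=-k\,\chi(\ell/k)\sin(\theta\mp j\phi).
\]
The spectrum of $2jG_\pm$ lies in $\Z$, and $b_\pm$ is invariant under the flow of $k\pm\ell/j$. Average a symmetric quantization of $b_\pm$ over the periodic flow of $G_\pm$. By Egorov's theorem \cite[Ch.~VIII]{Tay} we get a symmetric $B_\pm\in\cA_1$, with principal symbol $b_\pm$, which commutes with $G_\pm$.

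Let $T\in8\pi j^2\N$ be large. Choose a smooth $a$, with derivatives bounded independently of $j$ and $T$, such that
\[
a(t+T)=-a(t),\qquad a=1\text{ on }[1,T-1],\qquad \int_0^1a=\int_{T-1}^Ta=1 .
\]
Choose a smooth $2T$-periodic $b$, supported in $[1,T-1]$ modulo $2T$, with $\int_0^Tb=1/j$ and with all derivatives $O(1/T)$. Put
\[
V(t)=2j^{-1}a(t)KL+j^{-2}L^2+b(t)B_++b(t-T)B_- .
\]
This is arbitrarily small in $C_b^\infty(\R,\cA_2)$ if first $j$ and then $T$ are large.

On $[0,1]$ and on $[T-1,T]$, the operators $H(t)$ commute and their integral is $G_+^2$. In between, $H=G_+^2+b(t)B_+$. The same holds on $[T,2T]$ with $G_-$ and $B_-$. So the propagator is explicit and bounded on every $\cH^r$. Since $e^{-iTG_\pm^2}=1$,
\[
\mathcal M:=\cU(2T,0)=e^{-iB_-/j}e^{-iB_+/j}.
\]
On the set $\theta=\phi=0$, $|u|\le\frac12$, where $u=\ell/k$, Hamilton's equations for $b_\pm$ read
\[
\dot\theta=\dot\phi=0,\qquad \dot k=k,\qquad \dot u=\mp j-u .
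\]
Let $u_0=j\tanh\frac1{2j}<\frac12$. In time $1/j$ the first flow takes $u_0$ to $-u_0$, and the second takes $-u_0$ back to $u_0$. Their composition $\Psi$ thus preserves a ray and dilates it by $e^{2/j}$.

By Egorov's theorem, $K^{-r}\mathcal M^{-N}K^{2r}\mathcal M^NK^{-r}$ has order zero and principal symbol $(k\circ\Psi^N/k)^{2r}$. Its norm is at least the supremum of this symbol. Hence $\|\mathcal M^N\|_{\cL(\cH^r)}\ge e^{2rN/j}$. \qed

\section{Applications}

\begin{proof}[Proof of Corollaries \ref{zoll} and \ref{anh}]
By \cite[Sections 4.1 and 4.2]{BGMR}, both unperturbed operators have the form $K^\mu+Q_0$, with $Q_0\in\cA_{\mu-2}$ independent of time, and the assumptions hold. For Zoll manifolds $\mu=2$. For the oscillator $\mu=2q/(q+1)$, and $x^j$ has order $j/(q+1)$. Absorb $Q_0$ in $V$ and apply Theorems \ref{finite} and \ref{log}(a).

If $m=q-1$ is odd, then $x^m$ has zero mean on each orbit of $\xi^2+x^{2q}$. By Egorov's theorem $\la x^m\ra$ has order less than $\mu-1$, so Theorem \ref{log}(b) applies.
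\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{dyadic}
Let $(A_j)$ and $(B_j)$ be bounded in $\cO_a$ and $\cO_b$, and let $\eta_j=\eta(2^{-j}K)$ with $\eta\in C_c^\infty(\frac12,2)$. Then $\sum_j2^{jc}A_j\eta_jB_j\in\cO_{a+b+c}$, with corresponding bounds.
\end{lemma}

\begin{proof}
Let $\Pi_p=\one(2^p\le K<2^{p+1})$. The bounds on $A_j$ and $B_j$ for all Sobolev indices give
\[
\|\Pi_pA_j\eta_jB_j\Pi_q\|\le C_N2^{j(a+b)}2^{-N(|p-j|+|q-j|)}\qquad\text{for every }N.
\]
So the $(p,q)$ block of the sum is $O(2^{q(a+b+c)}2^{-N|p-q|})$ for every $N$. Schur's test concludes.
\end{proof}

\begin{lemma}\label{mult}
Let $\chi\in C_c^\infty(-\frac12,\frac12)$ be equal to $1$ near $0$, and let $g>0$, $\tau\ge0$. Then $e^{-\tau D_t}\chi(D_t/g)$ is the convolution with a kernel of $L^1$ norm at most $Ce^{\tau g}$. Moreover, for Banach space valued $F$ and all $k$,
\[
\sup_t\|(1-\chi(D_t/g))F\|\le C(C/g)^k\sup_t\|\partial_t^kF\| .
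\]
The constant $C$ depends only on $\chi$.
\end{lemma}

\begin{proof}
The $L^1$ norm of the kernel of a multiplier is invariant under dilations, and is controlled by the $H^1$ norm of the multiplier. The $H^1$ norm of $e^{-\tau g\xi}\chi(\xi)$ is at most $C(1+\tau g)e^{\tau g/2}$, which proves the first claim.

For the second, take $\chi_1\in C_c^\infty$ equal to $1$ near $0$ and supported where $\chi=1$. Then $m(\xi)=(1-\chi_1(\xi))/\xi$ belongs to $H^1$, and $1-\chi=(1-\chi)\,m^k\xi^k$.
\end{proof}

\end{document}
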